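\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}

\def\mcD{\mathcal{D}}
\def\mcE{\mathcal{E}}
\def\mcF{\mathcal{F}}
\def\mcU{\mathcal{U}}
\def\msG{\mathscr{G}}
\def\USC{\mathcal{USC}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\LIM}{LIM}
\numberwithin{equation}{section}

\begin{document}
\title[Dirichlet forms via oscillations]{Dirichlet forms on unconstrained Sierpinski carpets via oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cao and Qiu that every unconstrained Sierpinski carpet carries a symmetric self-similar Dirichlet form. All estimates concern one sequence of constants, defined by the oscillations of continuous functions on cells. The form is given by a single formula, as a Banach limit of rescaled sums of variances.
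\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns the existence of self-similar Dirichlet forms on unconstrained Sierpinski carpets ($\USC$). Like a classical carpet, a $\USC$ is generated by a symmetric, connected pattern of squares of side $1/k$ that covers the boundary of the unit square. The inner squares, however, need not lie on a grid. Two cells may share a segment of arbitrary length or a single point, so a function on one cell cannot in general be continued to the next by reflection.

On classical carpets, diffusions were constructed by Barlow and Bass \cite{BB}, and self-similar Dirichlet forms by Kusuoka and Zhou \cite{KZ}. Cao and Qiu \cite{CQ} introduced the $\USC$ and proved the following theorem.

\begin{thm}[Cao--Qiu]\label{thm1}
For every $\USC$ $K$, with normalized Hausdorff measure $\mu$, the space $L^2(K,\mu)$ carries a self-similar, $D_4$-symmetric Dirichlet form which is regular, strongly local and irreducible.
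\end{thm}

Their proof compares the three Poincar\'e constants of \cite{KZ} on cell graphs, passes to a $\Gamma$-limit, and then averages the limit to make it self-similar. The method was extended to polygon carpets in \cite{CQW1}, and Kigami \cite{Ki} developed the framework of \cite{KZ} into a general theory of $p$-energies. Recently, Cao, Qiu and Wang \cite{CQW2} found a short construction on pillow-type carpets, and Murugan \cite{Mu} gave an analytic construction on all generalized Sierpinski carpets. Both of these recent works glue along matching faces of grid cells, so they do not cover carpets with cells off the grid.

We prove Theorem \ref{thm1} by working with continuous functions on $K$ from the start. Let $\|f\|_n$ be the $\ell^2$ norm of the oscillations of $f$ on the $n$-cells, and let $M_n$ be the best constant in $\osc f\le M_n\|f\|_n$. The inequality $M_{n+m}\le M_nM_m$ is immediate. Its converse, up to a constant, follows from three explicit formulas: a composition (Lemma \ref{lem33}), a telescoping sum (Lemma \ref{lem41}) and a geometric series (Proposition \ref{prop43}). Hence $M_n\asymp\lambda^n$ for some $\lambda>1$, and the form is
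\[
\mcE(f)=\LIM_{n\to\infty}\ \lambda^{2n}\sum_{|w|=n}\operatorname{Var}_\mu(f\circ\Psi_w),
\]
where $\LIM$ is a Banach limit. Self-similarity, symmetry, locality and the Markov property can be read off from this formula. The proof needs no graph energies, harmonic functions, comparison of Poincar\'e constants or $\Gamma$-convergence, and no lower bound on the distance between far apart cells (condition (A3) of \cite{CQ}).

Several ideas are borrowed. Obtaining the scaling factor from two-sided multiplicativity goes back to \cite{BB2,KZ}. The plan of Section \ref{sec4} is that of \cite{CQ}: use $N<k^2$ to separate two opposite sides, then make the boundary values linear. In particular, Corollary \ref{cor42} is their count of rows, and Proposition \ref{prop43} is their building brick construction, which was inspired by \cite{HK}, rewritten as a series. The telescoping sum replaces the doubling arguments of \cite{CQ,CQW2}; it is related to the folding of curves in \cite{BK}. Sums of oscillations and weighted path lengths are familiar from the study of conformal dimension and combinatorial modulus \cite{Pa,BK}. Sums of local variances resemble the energies of \cite{KS}, and the Banach limit plays the role of the Ces\`aro means in \cite{KZ}. What we add is the choice of the single constant $M_n$, the short arguments it allows, and the direct definition of the form. Apart from textbook analysis, we quote only Hutchinson's theorem on Hausdorff measure and a description of invariant sets from \cite{FOT}.

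Section \ref{sec2} collects the geometry. In Section \ref{sec3} we introduce $M_n$ and determine its growth under a condition \textbf{(L)}, which is verified in Section \ref{sec4}. The form is constructed in Section \ref{sec5}. Appendix \ref{appA}, which is not needed for Theorem \ref{thm1}, recovers the description of the domain by graph energies given in \cite{CQ}.

The letter $C$ stands for a positive finite constant that depends only on the carpet and may change from line to line. We write $a\asymp b$ if $C^{-1}b\le a\le Cb$.

\section{Geometry of the carpets}\label{sec2}

Let $\square=[0,1]^2$, with bottom, right, top and left sides $L_1,L_2,L_3,L_4$, and let $q_1=(0,0)$, $q_2=(1,0)$. The isometry group $\msG\cong D_4$ of $\square$ contains
\[
\Gamma_h(x)=(1-x_1,x_2),\qquad \Gamma_v(x)=(x_1,1-x_2),\qquad \Gamma_d(x)=(x_2,x_1).
\]

\begin{definition}[\cite{CQ}]\label{def21}
Let $k\ge3$ and $4(k-1)\le N\le k^2-1$ be integers, and let $\Psi_i(x)=x/k+c_i$, $1\le i\le N$. Suppose that the squares $\Psi_i\square$ have disjoint interiors, and that their union is connected, is $\msG$-invariant, contains $L_1$ and is contained in $\square$. The non-empty compact set $K$ with $K=\bigcup_i\Psi_iK$ is called a $\USC$.
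\end{definition}

Fix such a $K$. For $w\in W_n:=\{1,\dots,N\}^n$, $n\ge0$, put $\Psi_w=\Psi_{w_1}\circ\dots\circ\Psi_{w_n}$, $\square_w=\Psi_w\square$ and $K_w=\Psi_wK$. The sets $K_w$ are the \emph{$n$-cells}. Write
\[
\square^{(n)}=\bigcup_{w\in W_n}\square_w,\qquad \partial_nK=\bigcup_{w\in W_n}\partial\square_w .
\]
The open set condition holds, so by \cite{Hu} the Hausdorff measure of $K$ in dimension $\log N/\log k$ is positive and finite. Its normalization $\mu$ satisfies $\mu(K_w)=N^{-n}$ for $w\in W_n$, and thus has full support. We need four elementary facts.\smallskip

\textbf{(G1).} \emph{After relabelling, $\Psi_i(x)=(x+(i-1,0))/k$ for $1\le i\le k$, and $\square_i\subset\{x_2\ge1/k\}$ for $i>k$.}

\textbf{(G2).} \emph{For $\Gamma\in\msG$ there is a permutation $w\mapsto w'$ of $W_n$ with $\Gamma\circ\Psi_w=\Psi_{w'}\circ\Gamma$. In particular, $K$ and $\mu$ are $\msG$-invariant.}

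\textbf{(G3).} \emph{$\partial\square\subset K$, and $\square_w\cap\square_v=K_w\cap K_v=\partial\square_w\cap\partial\square_v$ for distinct $w,v\in W_n$.}

\textbf{(G4).} \emph{The sets $\partial_nK$, $\square^{(n)}$ and $K$ are connected.}

\begin{proof}
The squares meeting $L_1$ cover it without overlapping, so they tile $[0,1]\times[0,1/k]$. This gives \textbf{(G1)}.

A finite union of non-overlapping translates of a square determines these translates. Indeed, the leftmost of its lowest points is the lower left corner of one of them, which can be removed for an induction. So $\Gamma$ permutes the $\square_i$. The homothety $\Gamma\circ\Psi_i\circ\Gamma^{-1}$ is therefore one of the $\Psi_{i'}$, and \textbf{(G2)} follows.

Since $L_1=\bigcup_{i\le k}\Psi_iL_1$, we have $L_1\subset K$, and $\partial\square\subset K$ by symmetry. Distinct squares of level $n$ meet only along their boundaries, which gives \textbf{(G3)}.

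Finally, $\partial_1K$ is connected by \textbf{(G3)} and the connectedness of $\square^{(1)}$. If $\partial_nK$ is connected, so is $\partial_{n+1}K=\bigcup_i\Psi_i\partial_nK$, because $\Psi_i\partial_nK\supset\partial\square_i$. Hence $\square^{(n)}$ and the decreasing intersection $K=\bigcap_n\square^{(n)}$ are connected too.
\end{proof}

For $f\in C(K)$ and compact $A\subset K$, let $\osc(f;A)=\max_Af-\min_Af$, and let $\osc f=\osc(f;K)$. If compact sets $A_1,\dots,A_l\subset K$ have a connected intersection graph, as they do when their union is connected, then
\begin{equation}\label{chain}
\osc\Big(f;\bigcup_jA_j\Big)\le\sum_j\osc(f;A_j).
\end{equation}

\section{Oscillation constants}\label{sec3}

\begin{definition}\label{def31}
For $n\ge0$ and $f\in C(K)$, let
\[
\|f\|_n=\Big(\sum_{w\in W_n}\osc(f;K_w)^2\Big)^{1/2},
\]
and let $M_n$ be the least constant such that $\osc f\le M_n\|f\|_n$ for all $f\in C(K)$.
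\end{definition}

Clearly $M_0=1$, and $0<M_n\le N^{n/2}$ by \eqref{chain}. Each $\|\cdot\|_n$ is a $\msG$-invariant seminorm, is continuous under uniform convergence, and does not increase under truncation. It also satisfies
\begin{gather}
\|fg\|_n\le\sup|f|\cdot\|g\|_n+\sup|g|\cdot\|f\|_n,\label{prod}\\
\|f\|_{n+m}^2=\sum_{w\in W_n}\|f\circ\Psi_w\|_m^2.\label{split}
\end{gather}
Applying the definition of $M_m$ to each $f\circ\Psi_w$, we get
\begin{equation}\label{sub}
\|f\|_n\le M_m\|f\|_{n+m},\qquad\text{and hence}\qquad M_{n+m}\le M_nM_m .
\end{equation}

To reverse the last inequality we use functions with linear boundary values, as in \cite{CQ}.

\begin{definition}\label{def32}
Let $\mcU$ be the set of $u\in C(K)$ with $0\le u\le1$ and $u(x)=x_1$ on $\partial\square$. For $u\in\mcU$, define $U=(u,u\circ\Gamma_d):K\to\square$, and define $U_n:K\to\square^{(n)}$ by
\[
U_n\circ\Psi_w=\Psi_w\circ U\qquad\text{for every }w\in W_n .
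\]
\end{definition}

The map $U$ fixes $\partial\square$ pointwise. By \textbf{(G3)}, $U_n$ is therefore well defined and continuous, however the cells are placed. It fixes $\partial_nK$ pointwise and maps $K_w$ into $\square_w$.

\begin{lemma}\label{lem33}
For $u\in\mcU$, $n\ge1$ and $m\ge0$, we have $M_n\le200\,\|u\|_m\,M_{n+m}$.
\end{lemma}

\begin{proof}
Let $f\in C(K)$. For $v\in W_n$, put $a_v=\osc(f;K_v)$, and let $\square_v^*$ be the open square of side $3k^{-n}\le1$ concentric with $\square_v$. Define
\[
\rho=k^n\sum_{v\in W_n}a_v1_{\square_v^*},\qquad \varphi(z)=\inf_\gamma\int_\gamma\rho\,ds,\qquad g=\varphi\circ U_n,
\]
where $\gamma$ runs over the polygonal paths in $\square^{(n)}$ from $q_1$ to $z$. Such paths exist by \textbf{(G4)}.

Write $v\approx w$ if $\square_v^*$ meets $\square_w$. This relation is symmetric. For fixed $w$ it holds for at most $25$ words $v$, since the corresponding $\square_v$ lie in a square of side $5k^{-n}$. As $\square_w$ is convex, $\varphi\circ\Psi_w$ is Lipschitz on $\square$ with constant $b_w=\sum_{v\approx w}a_v$. Hence $g\circ\Psi_w=(\varphi\circ\Psi_w)\circ U$ is continuous, and $\|g\circ\Psi_w\|_m\le2b_w\|u\|_m$. By the Cauchy--Schwarz inequality, $\sum_wb_w^2\le25^2\|f\|_n^2$. So $g\in C(K)$ and
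\begin{equation}\label{gup}
\|g\|_{n+m}\le50\,\|u\|_m\|f\|_n .
\end{equation}

Now let $x\in K$, and let $\gamma$ be a polygonal path in $\square^{(n)}$ that runs from $q_2$ to $q_1$ and then to $U_n(x)$. Let $I$ be the set of $v\in W_n$ such that $\square_v$ meets $\gamma$. No $\square_v^*$ contains both $q_1$ and $q_2$. Thus, for $v\in I$, the path joins $\square_v$ to the complement of $\square_v^*$, and has length at least $k^{-n}$ in $\square_v^*$. By \textbf{(G3)}, the cells $K_v$, $v\in I$, have a connected intersection graph, and their union contains $q_1$ and $x$. So \eqref{chain} gives
\[
|f(x)-f(q_1)|\le\sum_{v\in I}a_v\le\int_\gamma\rho\,ds .
\]
Taking the infimum over $\gamma$ and using $g(q_1)=0$, we find $|f(x)-f(q_1)|\le g(q_2)+g(x)\le2\osc g$. Therefore $\osc f\le4\osc g\le4M_{n+m}\|g\|_{n+m}$, and \eqref{gup} completes the proof.
\end{proof}

The function $u(x)=x_1$ has $\|u\|_m=\theta^m$, where $\theta:=\sqrt N/k<1$. Hence
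\begin{equation}\label{decay}
M_n\le200\,\theta^mM_{n+m}\qquad\text{for }n\ge1,\ m\ge0 .
\end{equation}
A better choice of $u$ is provided by the following condition, which we prove in Section \ref{sec4}.\smallskip

\textbf{(L).} \emph{For every $n\ge1$ there is $u\in\mcU$ with $\|u\|_n\le C/M_n$.}

\begin{proposition}\label{prop34}
Assume \textbf{(L)}.

(a). There is $\lambda\ge\theta^{-1}>1$ such that $\lambda^n\le M_n\le C\lambda^n$ for all $n\ge0$.

(b). Put $[f]=\sup_{j\ge0}\lambda^j\|f\|_j$. Let $f_n\in C(K)$, with $n$ in an infinite subset of $\mathbb N$, be bounded in $L^2(K,\mu)$ and satisfy $\lambda^n\|f_n\|_n\le B$. Then a subsequence converges uniformly to some $f$ with $[f]\le CB$.

(c). There is $u\in\mcU$ with $[u]<\infty$.
\end{proposition}

\begin{proof}
(a). By \eqref{sub} and Fekete's lemma, $M_n^{1/n}$ converges to $\lambda:=\inf_{n\ge1}M_n^{1/n}$, and $\lambda\ge\theta^{-1}$ by \eqref{decay}. Lemma \ref{lem33} and \textbf{(L)} give $M_nM_m\le CM_{n+m}$ for $n,m\ge1$. Thus $(M_n/C)^j\le M_{jn}/C$, and letting $j\to\infty$ yields $M_n\le C\lambda^n$.

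(b). By \eqref{sub} and (a),
\begin{equation}\label{mono}
\lambda^j\|f\|_j\le C\lambda^n\|f\|_n\qquad\text{for }0\le j\le n,\ f\in C(K).
\end{equation}
So $f_n$ oscillates by at most $CB\lambda^{-j}$ on each $j$-cell once $n\ge j$. Taking $j=0$ shows that the $f_n$ are uniformly bounded. They are equicontinuous at each $x\in K$, because the $j$-cells containing $x$ cover a neighbourhood of $x$ in $K$. Apply the Arzel\`a--Ascoli theorem and pass to the limit in \eqref{mono}.

(c). Apply (b) to the functions given by \textbf{(L)}, noting that $\mcU$ is closed under uniform limits.
\end{proof}

\section{Two explicit constructions and the proof of \textbf{(L)}}\label{sec4}

\subsection{Separating opposite sides}

\begin{lemma}\label{lem41}
For every $n\ge1$ there is $h\in C(K)$ such that
\[
0\le h\le1,\qquad h|_{L_4}=0,\qquad h|_{L_2}=1,\qquad h\circ\Gamma_v=h,\qquad\|h\|_n\le C/M_n .
\]
\end{lemma}

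\begin{proof}
Fix $p\ge1$ with $400\,\theta^p\le\frac14$, put $\delta=1/(8N^p)$, and fix $m>p$ with $400\,\theta^m\le\delta/4$. These numbers do not depend on $n$. Choose $f\in C(K)$ with $\osc f=1$ and $\|f\|_{n+m}\le2/M_{n+m}$. By \eqref{sub} and \eqref{decay},
\[
\|f\|_j\le2M_{n+m-j}/M_{n+m}\le400\,\theta^j\qquad\text{for }0\le j\le m .
\]
So $f$ oscillates by at most $\frac14$ on each $p$-cell, and by at most $\delta/4$ on each $m$-cell.

Every $p$-cell meets $\partial_pK$, hence $\osc(f;\partial_pK)\ge\frac12$. The connected set $\partial_pK$ is a union of $4N^p$ sides of squares, and by \eqref{chain} $f$ oscillates by at least $\delta$ on one of them. Thus there are $w\in W_p$, $\Gamma\in\msG$ and $0\le a<b\le1$ such that $\tilde f=f\circ\Psi_w\circ\Gamma$ satisfies
\[
\tilde f(b,0)-\tilde f(a,0)\ge\delta .
\]

Let $l=k^{m-p}$ and $\Phi_j(x)=(x+(j-1,0))/l$ for $1\le j\le l$. By \textbf{(G1)}, the sets $\Phi_jK$ form the bottom row of $(m-p)$-cells, and $\tilde f$ oscillates by at most $\delta/4$ on each of them. Choose $s\le t$ with $(a,0)\in\Phi_sK$ and $(b,0)\in\Phi_tK$, and define on $K$
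\[
G=\sum_{j=s}^t\big(\tilde f\circ\Phi_j-\tilde f\circ\Phi_j\circ\Gamma_h\big).
\]
Since $\Phi_j(1,y)=\Phi_{j+1}(0,y)$, the sum telescopes on $L_2$:
\[
G(1,y)=\tilde f\big(\Phi_t(1,y)\big)-\tilde f\big(\Phi_s(0,y)\big)\ge\delta/2\qquad\text{for }0\le y\le1 .
\]
As $G\circ\Gamma_h=-G$, we also have $G\le-\delta/2$ on $L_4$. Moreover, \eqref{split} and \eqref{decay} give $\|G\|_n\le2l\|f\|_{n+m}\le C/M_n$. Let $h_0$ be the truncation of $\frac12+G/\delta$ to $[0,1]$, and take $h=\frac12(h_0+h_0\circ\Gamma_v)$.
\end{proof}

\begin{corollary}\label{cor42}
$M_n\le C(k/2)^{n/2}$ for all $n\ge0$.
\end{corollary}

\begin{proof}
Let $n\ge1$. Prescribe, for each of the $n$ letters of a word, whether it belongs to the bottom row or to the top row of $1$-cells. Each prescription gives a horizontal row of $k^n$ cells joining $L_4$ to $L_2$, and the $2^n$ rows have no cell in common. Along each row the oscillations of the function $h$ of Lemma \ref{lem41} add up to at least $1$, so their squares add up to at least $k^{-n}$. Hence $(2/k)^{n/2}\le\|h\|_n\le C/M_n$.
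\end{proof}

\subsection{Making the boundary values linear}

\begin{proposition}\label{prop43}
Condition \textbf{(L)} holds.
\end{proposition}

\begin{proof}
Let $X$ be the space of continuous functions on $K$ that vanish on $L_2\cup L_3\cup L_4$. By \textbf{(G1)}, the formula
\[
(Af)\circ\Psi_i=f/k\quad(i\le k),\qquad (Af)\circ\Psi_i=0\quad(i>k)
\]
defines a linear map $A:X\to X$. It divides the supremum norm by $k$, and $\|Af\|_{n+1}=k^{-1/2}\|f\|_n$ by \eqref{split}. So \eqref{sub} and Corollary \ref{cor42} give, for all $n,j\ge0$,
\begin{equation}\label{contr}
\|A^jf\|_n\le M_j\|A^jf\|_{n+j}=M_jk^{-j/2}\|f\|_n\le C2^{-j/2}\|f\|_n .
\end{equation}

Fix $n\ge1$ and take $h$ from Lemma \ref{lem41}. Define $g$ by $g\circ\Psi_i=0$ for $i>k$, and
\[
g\circ\Psi_i=(1-h\circ\Gamma_d)\Big(\frac{i-1+h}{k}-h\circ\Psi_i\Big)\qquad\text{for }i\le k .
\]
The first factor equals $1$ on $L_1$ and $0$ on $L_3$. It takes the same value at $(0,y)$ and $(1,y)$, because $h\circ\Gamma_v=h$. At a point $z$ of the side shared by $K_i$ and $K_{i+1}$, the second factor equals $i/k-h(z)$ for both cells. It vanishes at points $z\in L_2\cup L_4$. Hence $g$ is well defined and belongs to $X$. Both factors are bounded by $1$ in absolute value, so \eqref{prod}--\eqref{sub} give
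\[
\|g\circ\Psi_i\|_{n-1}\le2\|h\|_{n-1}+\|h\circ\Psi_i\|_{n-1}\le(2M_1+1)\|h\|_n .
\]
Thus $\|g\|_n\le C/M_n$. The series
\[
\psi=\sum_{j=0}^\infty A^jg
\]
converges uniformly to an element of $X$, and $\|\psi\|_n\le C/M_n$ by \eqref{contr}.

Since $\psi=g+A\psi$, for $x\in L_1$ and $i\le k$ we have
\[
(h+\psi)(\Psi_ix)=\frac{i-1+(h+\psi)(x)}{k}.
\]
The function $x\mapsto x_1$ satisfies the same equation. The maximum of $|h+\psi-x_1|$ over $L_1$ is therefore $1/k$ times itself, so $h+\psi=x_1$ on $L_1$. As $\psi\in X$ and $h\circ\Gamma_v=h$, the function $h+\psi+\psi\circ\Gamma_v$ equals $x_1$ on all four sides. Its truncation $u$ to $[0,1]$ lies in $\mcU$ and satisfies $\|u\|_n\le C/M_n$.
\end{proof}

\section{The self-similar form}\label{sec5}

Proposition \ref{prop34} now holds unconditionally. Let $\lambda$ and $[\,\cdot\,]$ be as there, and put $r=\lambda^{-2}$.

\begin{definition}[\cite{CQ}]\label{def51}
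A regular Dirichlet form $(\mcE,\mcF)$ on $L^2(K,\mu)$ is \emph{self-similar} with factor $r$ if
\[
\mcF\cap C(K)=\{f\in C(K):f\circ\Psi_i\in\mcF\text{ for all }i\}
\]
and $\mcE(f)=r^{-1}\sum_i\mcE(f\circ\Psi_i)$ for $f\in\mcF$, where $\mcE(f)=\mcE(f,f)$. It is \emph{$D_4$-symmetric} if $f\circ\Gamma\in\mcF$ and $\mcE(f\circ\Gamma)=\mcE(f)$ for all $f\in\mcF$, $\Gamma\in\msG$.
\end{definition}

Fix a Banach limit $\LIM$, that is, a shift-invariant linear functional on bounded real sequences with $\liminf\le\LIM\le\limsup$. Let
\[
V(f,g)=\frac12\iint\big(f(x)-f(y)\big)\big(g(x)-g(y)\big)\,\mu(dx)\mu(dy)
\]
be the covariance under $\mu$, and $V(f)=V(f,f)$ the variance. Define
\begin{equation}\label{form}
\begin{gathered}
\mcF=\{f\in C(K):[f]<\infty\},\\
\mcE(f,g)=\LIM_{n\to\infty}\ \lambda^{2n}\sum_{w\in W_n}V(f\circ\Psi_w,g\circ\Psi_w)\qquad\text{for }f,g\in\mcF .
\end{gathered}
\end{equation}
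The sequence is bounded by $[f][g]$, since $|V(f,g)|\le\osc f\cdot\osc g$. So $\mcE$ is a non-negative symmetric bilinear form with $\mcE(f)\le[f]^2$. As $\mu$ has full support, $\mcF$ embeds in $L^2(K,\mu)$. Theorem \ref{thm1} is contained in the following statement.

\begin{theorem}\label{thm52}
The pair \eqref{form} is a regular, strongly local, irreducible, $D_4$-symmetric Dirichlet form on $L^2(K,\mu)$. It is self-similar with factor $r\in[2/k,N/k^2]$, and $\mcE(f)\asymp[f]^2$ for $f\in\mcF$.
\end{theorem}

\begin{proof}
The bounds on $r$ come from Corollary \ref{cor42} and Proposition \ref{prop34}(a).\smallskip

\emph{Comparison with $[f]^2$.} Fix $m$ with $8\lambda^{-2m}\le\frac12$. For $f\in C(K)$ with mean $\bar f$, each $m$-cell has measure $N^{-m}$, and so contains a point at which $|f-\bar f|^2\le N^mV(f)$. Hence $\sup|f-\bar f|\le\|f\|_m+(N^mV(f))^{1/2}$, and
\[
(\osc f)^2\le8\|f\|_m^2+8N^mV(f).
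\]
Now let $f\in\mcF$ and $S=\LIM_n\lambda^{2n}\|f\|_n^2<\infty$. Apply the last inequality to $f\circ\Psi_w$, sum over $w\in W_n$, multiply by $\lambda^{2n}$ and take $\LIM$. By \eqref{split} and shift invariance,
\[
S\le8\lambda^{-2m}S+8N^m\mcE(f),
\]
so $S\le16N^m\mcE(f)$. Since $[f]^2\le CS$ by \eqref{mono}, we get $\mcE(f)\asymp[f]^2$.\smallskip

\emph{Closedness and the Markov property.} We have $\sup|f|\le[f]+\|f\|_{L^2}$. So a Cauchy sequence $(f_j)$ for $\mcE+\|\cdot\|_{L^2}^2$ converges uniformly to some $f$. As $[\,\cdot\,]$ is lower semicontinuous under uniform convergence, $[f-f_j]\le\liminf_l[f_l-f_j]\to0$. Thus the form is closed. Truncation to $[0,1]$ increases neither oscillations nor variances, which gives the Markov property.\smallskip

\emph{Self-similarity and symmetry.} By \eqref{split}, a continuous $f$ lies in $\mcF$ if and only if every $f\circ\Psi_i$ does. Splitting the sum in \eqref{form} according to the first letter of $w$ and using shift invariance gives $\mcE(f)=\lambda^2\sum_i\mcE(f\circ\Psi_i)$. Symmetry follows from \textbf{(G2)}.\smallskip

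\emph{Regularity.} By \eqref{prod}, $\mcF$ is a subalgebra of $C(K)$ containing the constants. Take $u\in\mcU\cap\mcF$ from Proposition \ref{prop34}(c). The two coordinates of $U_n$ belong to $\mcF$, since their compositions with each $\Psi_w$, $w\in W_n$, do. Also $|U_n(x)-x|\le\sqrt2\,k^{-n}$, so $\mcF$ separates points. By the Stone--Weierstrass theorem, $\mcF$ is dense in $C(K)$, and hence in $L^2(K,\mu)$. Since $\mcF\subset C(K)$, the form is regular.\smallskip

\emph{Strong locality.} Suppose $f$ is constant on a neighbourhood of the support of $g$. For large $n$, one of $f,g$ is constant on each $n$-cell. Then all terms of the sum in \eqref{form} vanish, and $\mcE(f,g)=0$.\smallskip

\emph{Irreducibility.} If $B$ is an invariant set of the associated semigroup, then $1_Bf\in\mcF$ for all $f\in\mcF$ \cite[Theorem 1.6.1]{FOT}. Taking $f=1$, we see that $1_B$ has a continuous version. This version takes only the values $0$ and $1$, and $K$ is connected, so $\mu(B)\in\{0,1\}$.
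\end{proof}

\appendix

\section{Comparison with graph energies}\label{appA}

For $f\in L^2(K,\mu)$ and $w\in W_n$, let $f_w$ be the mean of $f$ on $K_w$. Write $w\sim v$ if $K_w$ and $K_v$ are distinct intersecting $n$-cells. The energies used in \cite{CQ} are $\mcD_n(f)=\sum_{w\sim v}(f_w-f_v)^2$, summed over unordered pairs.

\begin{proposition}\label{propA}
We have $\mcF=\{f\in L^2(K,\mu):\sup_{n\ge1}r^{-n}\mcD_n(f)<\infty\}$, and
\[
C^{-1}\sup_{n\ge1}r^{-n}\mcD_n(f)\le\mcE(f)\le C\liminf_{n\to\infty}r^{-n}\mcD_n(f)\qquad\text{for }f\in\mcF .
\]
\end{proposition}

\begin{proof}
For continuous $f$ and $w\sim v$, we have $|f_w-f_v|\le\osc(f;K_w)+\osc(f;K_v)$. A cell meets at most $8$ others, so $\mcD_n(f)\le16\|f\|_n^2$. This proves the first inequality and one inclusion.

Conversely, let $f\in L^2(K,\mu)$, and suppose $r^{-n}\mcD_n(f)\le B^2$ for infinitely many $n$. For each such $n$, take a continuous partition of unity $(\chi_w)_{w\in W_n}$ on $K$ such that $\chi_w$ vanishes on every $n$-cell disjoint from $K_w$. Put $g_n=\sum_wf_w\chi_w$. On $K_v$ we have
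\[
|g_n-f_v|\le d_v:=\max_{w\sim v}|f_w-f_v|,\qquad\text{and}\qquad\sum_vd_v^2\le2\mcD_n(f).
\]
Hence $\lambda^n\|g_n\|_n\le\sqrt8\,B$. The step functions $\sum_vf_v1_{K_v}$ tend to $f$ in $L^2$, and therefore so do the $g_n$. By Proposition \ref{prop34}(b), $f$ has a version in $\mcF$ with $\mcE(f)\le[f]^2\le CB^2$.
\end{proof}

\noindent\textbf{Remark.} The limit form of \cite[Theorem 3.4]{CQ} satisfies the same bounds with some factor $r'$. If $r\ne r'$, a non-constant function in the domain belonging to the smaller factor would have zero energy for the larger one, which is impossible. So $r=r'$, the domains coincide, and the two forms are comparable. This recovers the additional assertions of \cite[Theorem 5.2]{CQ}.

\end{document}
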